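# Global Stability and Limit Cycles in Non-Linear Wave Interaction: a one-fifth power law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a driven, weakly damped oscillator coupled to its detuned second harmonic. The stationary solution is known to become linearly unstable at a force of order $\Delta^2/\lambda$, where $\Delta$ is the detuning and $\lambda$ the coupling. We prove that global stability is lost much earlier, at a force of exact order $\gamma^{1/5}\Delta^{9/5}/\lambda$, where $\gamma$ is the damping. The lower bound holds for every ratio of the two damping constants, and the upper bound for all but finitely many ratios. For all but countably many ratios, arbitrarily many stable limit cycles coexist at an arbitrarily small fraction of the linear threshold, if the damping is weak enough.

*Keywords: Non-Linear Waves, Global Stability, Resonance, Limit Cycles.*

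## 1 Introduction

Second sound in a cylindrical vessel of superfluid sets the surface in motion, and this motion becomes unstable at high input power. Khalatnikov and Kroyter [1] described the effect by a driven mode coupled to its second harmonic. In a cylinder with a large Q-factor, the detuning $\Delta_2$ of the harmonic is much larger than the damping constants $\gamma_1,\gamma_2$. For this case they found a linear instability at a force $f_c\propto\Delta_2^2/\lambda$. They also saw limit cycles numerically below $f_c$, but expected the shrinking basin of the stationary solution to change only the numerical factor in this law.

The same equations occur in optics and mechanics. The linear threshold [2], the cycles born at it [3] and numerical chaos [4,5] are known there, as is a Melnikov analysis without damping [6]. To our knowledge the threshold $f_g$ of *global* stability, below which every solution tends to the stationary one, has not been determined. We show that

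$$f_g\asymp\frac{\gamma_1^{1/5}|\Delta_2|^{9/5}}{\lambda}\asymp f_c\Big(\frac{\gamma_1}{|\Delta_2|}\Big)^{1/5}\qquad(\gamma_1/|\Delta_2|\to0), \tag{1}$$

where $\asymp$ means that the ratio lies between two positive constants. The upper bound excludes finitely many values of $\gamma_2/\gamma_1$. The precise statements are Theorems 1–3 in Sections 5 and 6.

For forced oscillators with one degree of freedom, it is known that a resonance of order $m$ survives a damping of order $f^m$ [7,8]. Many coexisting attractors have also been observed in weakly damped maps [9]. Here we must find which resonances can balance the damping of both modes, prove that their amplitudes do not vanish, and exclude every other recurrent motion.

## 2 The Model

The equations of [1] for the slow amplitudes are

$$i\dot a_1=(\Delta_1-i\gamma_1)a_1+2\lambda\bar a_1a_2+f,\qquad i\dot a_2=(\Delta_2-i\gamma_2)a_2+\lambda a_1^2 .$$

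We measure time in units of $1/|\Delta_2|$ and put $a=i\sqrt2\lambda a_1/|\Delta_2|$, $b=2i\lambda a_2/|\Delta_2|$. After complex conjugation if $\Delta_2<0$, we get

$$\dot a=\bar ab+F-\epsilon(1+i\nu)a,\qquad \dot b=-ib-a^2-\epsilon sb, \tag{2}$$

$$F=\frac{\sqrt2\lambda f}{\Delta_2^2},\qquad\epsilon=\frac{\gamma_1}{|\Delta_2|},\qquad s=\frac{\gamma_2}{\gamma_1},\qquad\nu=\pm\frac{\Delta_1}{\gamma_1}.$$

Throughout, $s>0$ and $|\nu|<\sqrt3$ are fixed, and $\epsilon>0$ is small. This includes the case $|\nu|\ll1$ of [1]. Positive constants $c,C$ may depend on $s,\nu$ and may change from line to line.

Write $Z=(a,b)$, and write the vector field (2) as $X_0+FX_1+\epsilon Y$. Define

$$x=|a|^2,\qquad y=|b|^2,\qquad P+iQ=\bar a^2b,$$

$$N=x+y,\qquad H=\frac y2-Q,\qquad L=\frac N2-H=Q+\frac x2 .$$

The free field $X_0$ is Hamiltonian: $\dot a=-\frac i2\nabla_aH$, $\dot b=-i\nabla_bH$. Its second integral $N$ generates $R_{-\theta}$, where $R_\theta(a,b)=(e^{i\theta}a,e^{2i\theta}b)$. The full Hamiltonian is $E=H+2F\,\mathrm{Im}\,a+\epsilon\nu x$. Along (2),

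$$\dot N=2F\,\mathrm{Re}\,a-2\epsilon(x+sy), \tag{3}$$

$$\dot E=\epsilon\,[(2+s)Q-sy-2F\,\mathrm{Im}\,a-2\epsilon\nu x]. \tag{4}$$

By (3) there is a compact invariant global attractor $\mathcal A$, on which $N\le CF^2/\epsilon^2$. Global asymptotic stability means that $\mathcal A$ is one point. We define $f_g$ as the infimum of the forces for which this fails.

We shall often use one observation: at an extremum of a smooth function on $\mathcal A$, its time derivative vanishes.

## 3 Stationary solutions

Put $\kappa_1=\epsilon(1+i\nu)$ and $\kappa_2=i+\epsilon s$. A stationary solution $Z_*$ satisfies

$$b_*=-a_*^2/\kappa_2,\qquad(\kappa_1+x_*/\kappa_2)\,a_*=F. \tag{5}$$

The characteristic polynomial $\xi^4+c_1\xi^3+\dots+c_4$ of its Jacobian $J$ was found in [1]. In our variables it is

$$[(\xi+\kappa_1)(\xi+\kappa_2)+2x_*][(\xi+\bar\kappa_1)(\xi+\bar\kappa_2)+2x_*]-y_*(\xi+\kappa_2)(\xi+\bar\kappa_2).$$

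In particular

$$c_4=3x_*^2+4x_*\mathrm{Re}(\kappa_1\kappa_2)+|\kappa_1\kappa_2|^2\ge\epsilon^2(1-\nu^2/3).$$

Since $d(F^2)/dx_*=c_4/|\kappa_2|^2$, the stationary solution is unique. For bounded $x_*$ the Hurwitz determinant is

$$D=c_1c_2c_3-c_3^2-c_1^2c_4=4\epsilon^2\big[s(1+x_*^2)^2+2(1+s)^2x_*(1-x_*^2)+O(\epsilon)\big].$$

Its first zero is the threshold of [1], which lies at $F\asymp1$. For $x_*\le1$ the solution is linearly stable.

We need a quantitative local statement for $x_*\le1$. The operator $\Pi\mapsto J^T\Pi+\Pi J$ on symmetric matrices has determinant $\prod_{i\le j}(\xi_i+\xi_j)$. By Orlando's formula [10] this equals $16c_4D\ge c\epsilon^4$. Hence $J^T\Pi+\Pi J=-1$ has a solution with $\|\Pi\|\le C\epsilon^{-4}$. The quadratic form of $\Pi$ then decreases strictly along (2) for $0<|Z-Z_*|\le c\epsilon^4$. Considering its extrema on $\mathcal A$, we get

$$\mathcal A\subset\{|Z-Z_*|\le c\epsilon^4\}\ \Longrightarrow\ \mathcal A=\{Z_*\}. \tag{6}$$

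## 4 Free motion

**Period and phase advance.** The free flow $\Phi_t$ is integrable [11]:

$$\dot y^2=4p(y),\qquad p(y)=y(N-y)^2-(y/2-H)^2 .$$

We consider the region $L>0$, where the roots of $p$ satisfy $0\le y_1\le y_2<N<y_3$. In the $(N,H)$ plane this region is bounded below by the *edge* $y_1=y_2$. The edge consists of rotating waves of frequency $\Omega>0$, with

$$y=\Omega^2,\qquad x=\Omega(2\Omega+1),\qquad Q=(2\Omega+1)y. \tag{7}$$

Off the edge, the level sets of $(N,H)$ are tori. On them $y$ has a period $T$, during which $\arg a$ advances by $\Theta=\int_0^T(Q/x)\,dt$. Thus $\Phi_T=R_\Theta$.

For $H<0$ we have $Q>0$, so $\bar a^2b$ does not wind around zero. Hence $2\Theta$ equals the advance of $\arg b$, which is $-\int_0^T(1/2+H/y)\,dt$. Integrate $p^{-1/2}$ and $y^{-1}p^{-1/2}$ along the upper side of the real axis and take real parts, as is done for the spherical pendulum [12]. The pole at $y=0$ contributes $\pi/|H|$, and we obtain

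$$T=\int_{y_3}^\infty\frac{dy}{\sqrt p},\qquad 2\Theta=\pi-\int_{y_3}^\infty\Big(\frac12+\frac Hy\Big)\frac{dy}{\sqrt p}. \tag{8}$$

By analyticity (8) holds for $H\ge0$ too. It extends $T$ and $\Theta$ analytically across the edge, and also to a neighbourhood of $(N,H)=(0,0)$. At that point $T=2\pi$ and $\Theta=0$. Since $y_3>N$,

$$\Theta<\pi/2\quad\text{for } H\ge-N/2. \tag{9}$$

This inequality is the origin of the exponent $1/5$.

Let $\langle\cdot\rangle$ denote the average over a level set. From $Q=L-x/2$ and Jensen's inequality we have $\langle Q/x\rangle\ge\langle Q\rangle/\langle x\rangle$. Therefore

$$\langle Q\rangle>0\ \Longrightarrow\ \Theta>0. \tag{10}$$

In particular $\Theta>0$ for $H\le0$.

Next put $y_3=r^2$ and $v=r^2-N=r/2-H/r>0$. Then $L=v(r-1/2)$, so $r>1/2$, and

$$p(r^2+t)=t\,[\,t^2+(r^2+2v-\tfrac14)\,t+v(v+2r^2-r)\,].$$

At fixed $H\ge-N/2$ we have $dN/dr=2r-1+v/r>0$ and $dv/dr=1/2+H/r^2>0$. Both coefficients in the bracket therefore increase with $N$. For $H\ge0$, the factor $1/2+H/(r^2+t)$ in (8) does not increase with $N$. Also, $T\,dH+\Theta\,dN$ is closed, being $2\pi$ times the differential of an action [13]. Hence

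$$\partial_H\Theta=\partial_NT<0\quad(H\ge-N/2),\qquad\partial_N\Theta>0\quad(H\ge0). \tag{11}$$

Both inequalities hold at $(0,0)$ as well.

Finally, let $H\uparrow N/2$ at fixed $N>0$. If $N\ge1/4$, then $v\to0$ and $T\to\infty$. Otherwise $T\to\pi(1/4-N)^{-1/2}>2\pi$. Since $\Theta\le\pi/2-T/4$, in both cases $\Theta$ becomes negative.

**Approximate integrals.** We say that $g$ has *charge* $j$ if $g\circ R_\theta=e^{ij\theta}g$. For such $g$ put

$$Gg=\frac1{e^{ij\Theta}-1}\int_0^Tg\circ\Phi_t\,dt\quad(j\ne0),\qquad Gg=\frac1T\int_0^T\Big(t-\frac T2\Big)g\circ\Phi_t\,dt\quad(j=0),$$

and extend $G$ linearly. Then $Gg$ is the unique solution of $X_0Gg=g-\langle g\rangle$ with the same charges and zero mean. Define

$$g_0=N,\qquad g_j=-GX_1g_{j-1},\qquad h=-GYN .$$

The field $X_1$ changes charges by $\pm1$. So $g_k$ has charges between $-k$ and $k$, and it is analytic wherever $e^{ij\Theta}\ne1$ for $1\le j\le k$.

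The involution $(a,b)\mapsto(-\bar a,-\bar b)$ preserves $N,H$ and reverses $X_0,X_1$. By induction, $g_j$ is even and $X_1g_j$ is odd under it, so $\langle X_1g_j\rangle=0$. Consequently $V_k=\sum_{j=0}^kF^jg_j+\epsilon h$ satisfies, along (2),

$$\dot V_k=-2\epsilon\langle x+sy\rangle+F^{k+1}X_1g_k+\epsilon\sum_{j=1}^kF^jYg_j+\epsilon(FX_1+\epsilon Y)h. \tag{12}$$

**Large amplitudes.** For $N\asymp\delta^{-2}\gg1$ we multiply $a,b$ by $\delta$ and divide time by $\delta$, keeping the same letters. The detuning, force and damping become $\delta$, $\mu=F\delta^2$ and $\epsilon\delta$. Now $L=Q+\delta x/2=\delta N/2-H$.

Let $1/2\le N\le2$, let $L=e^{-\ell}$ be small, and put $\eta^2=N-\delta^2/4$. The free motion obeys

$$\dot x^2=4[x^2(N-x)-(L-\delta x/2)^2].$$

The roots of the right side are $x_0\asymp-L$, $x_1\asymp L$ and $x_2=\eta^2+O(L)$. We split the integrals for $T$ and for $\Theta=L\int dt/x-\delta T/2$ at $x=\sqrt L$. Below this point we replace $x_2-x$ by $\eta^2$, and above it $(x-x_0)(x-x_1)$ by $x^2$. The relative errors are $O(\sqrt L)$, so

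$$T=\frac\ell\eta+T_0+O(\ell\sqrt L),\qquad\Theta=\Theta_0-\frac{\delta\ell}{2\eta}+O(\ell\sqrt L), \tag{13}$$

where $T_0,\Theta_0$ are smooth functions of $(N,\delta)$.

Assume now that $\delta\ell\le C$. Let $Z(N,\ell,\theta,t)$ be the undamped orbit starting at $R_\theta(\sqrt{x_1},i\sqrt{N-x_1})$, a minimum of $|a|$ for the free motion. We allow a force $\mu=\hat\mu\sqrt L$, with all derivatives taken at $\hat\mu=0$. Call a function of $(N,\ell,\theta,t,\hat\mu)$ *tame* if it and each of its derivatives is bounded by some power of $\ell$ for $|t|\le T/2+1$.

We show that $Z$ is tame. Put $A(t)=\sqrt Le^{\sqrt N|t|}$. Since $|b|\le\sqrt N$, we have $|a|\le CA$, and $A\le C$ by (13). Any derivative $(\alpha,\beta)$ of $Z$ in the parameters solves

$$\dot\alpha=\bar\alpha b+\bar a\beta+\sigma_1,\qquad\dot\beta=-i\delta\beta-2a\alpha+\sigma_2,$$

with $\alpha(0)=O(\sqrt L)$ and $\beta(0)=O(1)$. Suppose that the lower derivatives of $a$ and $b$ are bounded by $\ell^CA$ and $\ell^C$. Then $|\sigma_1|\le\ell^CA$ and $|\sigma_2|\le\ell^C$. With $\omega=A+1/\ell$, the quantity $W=|\alpha|/A+|\beta|/\omega$ satisfies

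$$dW/d|t|\le C\omega W+\ell^C.$$

Since $\int\omega\,dt\le C$, Gronwall's inequality gives $W\le\ell^C$. This closes the induction. Time derivatives are bounded by the equations themselves.

At $t=\pm T/2$ the orbit crosses $P=0$ with $\dot P\approx-N^2$ and $\arg a=\theta\pm\Theta/2$. So the crossing times and phases are tame, and in particular so are $T$ and $\Theta$. Using $\Phi_T=R_\Theta$, we see that the integrals in $G$ preserve tameness.

The phase volume is a constant multiple of $dN\,dH\,d\theta\,dt$, so the Jacobian of $Z(N,\ell,\theta,t)$ is a constant multiple of $L$. By Cramer's rule,

$$\text{a Cartesian derivative of a tame function is }L^{-1}\text{ times a tame function.} \tag{14}$$

## 5 Stability

Consider any sequence of parameters with $\epsilon\to0$ and $F^5/\epsilon\to0$. We show that $\mathcal A$ is eventually one point. Let $n=\max_{\mathcal A}N$. We first prove that eventually $n<\epsilon^\chi$, where $\chi\in(0,1/10]$ is a constant fixed below.

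Suppose instead that $n\ge\epsilon^\chi$ along a subsequence. Then $F^2=o(n)$, so $E=H+o(n)$ on $\mathcal A$. At the extrema of $E$, equation (4) gives

$$(2+s)Q-sy=o(n),\qquad\text{that is,}\qquad H=\frac{2-s}{2(2+s)}\,y+o(n). \tag{15}$$

Therefore, on all of $\mathcal A$,

$$|H|\le\tfrac12qn+o(n),\qquad q=\frac{|2-s|}{2+s}<1. \tag{16}$$

Let $\mathcal A'=\mathcal A\cap\{N\ge(1-c_0)n\}$, with $c_0$ small and fixed. On $\mathcal A'$ we have $|H|\le q'N/2$ for some $q'<1$. We shall find $k$ such that

$$V_k=N+o(n)\quad\text{and}\quad\dot V_k<0\quad\text{on }\mathcal A'. \tag{17}$$

This is a contradiction, because the maximum of $V_k$ on $\mathcal A'$ would lie in $N>(1-c_0)n$, and there $\dot V_k=0$. After passing to a subsequence, there are three cases.

**(i) $n\to n_0\in(0,\infty)$.** Let the maximum points of $E$ converge to a point with integrals $(N_+,H_+)$. Suppose $H_+>0$. Integrate (4) backwards from the maximum, divide by $\epsilon$ and pass to the limit. Along the free orbit of the limit point,

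$$\int_{-t}^0[(2+s)Q-sy]\,dt'\ge0\quad\text{for all }t>0 .$$

This is impossible if $L\le0$, since then $Q\le-x/2$. So $L>0$ and $\langle Q\rangle>0$, and (10) gives $\Theta(N_+,H_+)>0$. By (11), $\Theta(n_0,H)>0$ for $0\le H\le H_+$.

For $H\le0$ we always have $\Theta>0$. So, whatever the sign of $H_+$, (9) shows that for small $c_0$ the sets $\mathcal A'$ eventually lie in a fixed compact subset of $\{L>0,\ 0<\Theta<\pi/2\}$. There $V_4$ is analytic, and (12) gives

$$\dot V_4\le-c\epsilon+C(F^5+\epsilon F+\epsilon^2)<0 .$$

**(ii) $n\to0$.** Now $|Q|\le n^{3/2}$, so (15) gives $y=o(n)$ at the extrema of $E$. Hence $H=o(n)$ on $\mathcal A$. By (11) at the origin, $\Theta\asymp n$ on $\mathcal A'$, so $V_5$ is defined there.

Near $Z=0$, each of $g_1,\dots,g_5,h$ is an analytic function divided by a power of $\Theta$. These functions and their gradients are therefore $O(n^{-C_0})$, with an absolute constant $C_0>0$. The error terms in (12) are $O(\epsilon^{6/5}n^{-C_0})$. We fix $\chi=1/(10C_0+10)$. The errors are then $o(\epsilon n)$, and (17) holds with $k=5$.

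**(iii) $n\to\infty$.** Rescale with $\delta=n^{-1/2}\ge c\epsilon$. On $\mathcal A'$ we have $L\asymp\delta$ and $\ell\le C\log(1/\epsilon)$. By (8) and (13), $\pi/2-\Theta\asymp\delta\ell$. The divisors $e^{ij\Theta}-1$ are thus bounded away from zero for $j=1,2,3$, and have modulus at least $c\delta$ for $j=4$.

By (14), the functions $h$, $g_1$, $Lg_2$ and $L^2g_3$ are tame, and

$$|g_4|\le\delta^{-4}\ell^C,\qquad|\nabla g_4|\le\delta^{-6}\ell^C .$$

The first term of the rescaled equation (12) is at most $-c\epsilon\delta$. The other terms are bounded by

$$\epsilon\delta\,\ell^C\,(\delta^3F^5/\epsilon+F\delta+\epsilon)=o(\epsilon\delta).$$

So (17) holds with $k=4$.

**Small attractors.** We now know that $n<\epsilon^\chi$. Give $a,b,\epsilon$ degree one and $F$ degree two, and write $O_k$ for terms of degree at least $k$. In (2), every term except $-ib$ has degree two.

We bring (2) to Poincaré–Birkhoff normal form with respect to the rotation of $b$, up to a degree $K$ [13]. We do this first canonically at $\epsilon=0$, and then by changes of variables whose corrections are divisible by $\epsilon$. The new second coordinate $w=b-ia^2+O_3$ satisfies

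$$\dot w=\Xi w+O_K .$$

At $\epsilon=0$ the truncated normal form conserves $|w|^2$. Hence $\mathrm{Re}\,\Xi=-\epsilon(s+O_1)$. All the variables are bounded by a fixed positive power of $\epsilon$. Taking $K$ large and looking at the maximum of $|w|$, we get $w=O(\epsilon^{21})$ on $\mathcal A$.

Put $u=b-ia^2$. On $\mathcal A$ we then have $u=\Psi(a)+O(\epsilon^{21})$, where $\Psi=O_3$ is real analytic in $(a,F,\epsilon)$. The normalization respects the symmetry $(a,F)\to(-a,-F)$. So the terms of $\Psi$ that are linear in $a$ contain a factor $F$, and $F=o(|a_*|)$ by (5). With $(\alpha,\beta)=Z-Z_*$ and $\hat a=|a|+|a_*|$, it follows that

$$u-u_*=o(\hat a|\alpha|)+O(\epsilon^{21}),\qquad\beta=O(\hat a|\alpha|+\epsilon^{21}),\qquad u_*=O(\epsilon x_*). \tag{18}$$

Now consider

$$U=H(Z_*)+dH(Z_*)(Z-Z_*)-H(Z).$$

Since $H=(|u|^2-x^2)/2$, we have

$$U=\tfrac12(x-x_*)^2+x_*|\alpha|^2-\tfrac12|u-u_*|^2+\mathrm{Re}(i\bar u_*\alpha^2).$$

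The sum of the first two terms is $\asymp\hat a^2|\alpha|^2$. By (18), the rest is $o(\hat a^2|\alpha|^2)+O(\epsilon^{21})$.

The system (2) can be written as $\dot Z=X_0(Z)-X_0(Z_*)+\epsilon Y(Z-Z_*)$. The first two terms form the Hamiltonian field of $-U$, so only the last term changes $U$. The gradients are

$$\nabla_aU=2(xa-x_*a_*)-2i(\bar au-\bar a_*u_*),\qquad\nabla_bU=u_*-u .$$

Integration along the segment from $a_*$ to $a$ gives

$$\mathrm{Re}\big[\overline{(xa-x_*a_*)}\,(1+i\nu)\alpha\big]\ge\big(2-\sqrt{1+\nu^2}\big)|\alpha|^2\int_0^1|a_*+t\alpha|^2dt\ge c\,\hat a^2|\alpha|^2 .$$

Together with (18), this yields $\dot U\le-c\epsilon\hat a^2|\alpha|^2+C\epsilon^{21}$ on $\mathcal A$.

At the maximum of $U$ we conclude that $U\le C\epsilon^{20}$. Hence $|\alpha|^4\le\hat a^2|\alpha|^2\le C\epsilon^{20}$ on all of $\mathcal A$. So $|Z-Z_*|\le C\epsilon^5$ there, and (6) applies. The sequence of parameters was arbitrary, so we have proved:

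**Theorem 1.** *For every $s>0$ and $|\nu|<\sqrt3$ there are $c,\epsilon_0>0$ such that the stationary solution of (2) is globally asymptotically stable whenever $0<\epsilon\le\epsilon_0$ and $0\le F\le c\epsilon^{1/5}$.*

## 6 Beyond – Limit cycles

**Resonant tori.** Fix $\rho=k/m\in(0,1/4)$ in lowest terms. The smallest possible denominator is $m=5$.

On $H=0$, the function $\Theta$ increases from $0$ to $\pi/2$, and equals $2\pi\rho$ at one point $N_\rho$. By (11) and the behaviour of $\Theta$ as $H\uparrow N/2$, the equation $\Theta=2\pi\rho$ defines an analytic graph $H(N)\ge0$ for $N\ge N_\rho$. Again by (11), the graph continues to smaller $N$ until it reaches the edge or the line $H=-N/2$. It cannot reach the origin, where $\Theta=0$. Call the resulting open arc $\Gamma_\rho$.

By (4), the mean drift of the energy on these tori is $\epsilon B$, where

$$B=\langle(2+s)Q-sy\rangle .$$

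It vanishes when $\sigma=\langle Q\rangle/\langle y\rangle$ equals $s/(2+s)$. Near the finite end of $\Gamma_\rho$ we have $\sigma>1$, because $Q>y$ both on the edge (7) and on $H=-N/2$.

At the other end, rescale with $\delta=N^{-1/2}$. By (8), the unscaled period lies between $\pi-4\pi\rho$ and twice this number. Since $L\le\delta/2$, formula (13) applies and gives

$$\ell\asymp1/\delta. \tag{19}$$

As $\langle x\rangle\asymp1/\ell$, we get $\langle Q\rangle=L-\delta\langle x\rangle/2<0$. Thus $\{0\le\sigma\le1\}$ is a compact part of $\Gamma_\rho$, and $B$ has a zero on it for every $s>0$.

**The return map.** Use the section $P=0$ at the minima of $|a|$, with coordinates $(E,N,\theta)$, where $\theta=\arg a$. Let $\Delta E,\Delta N,\Delta\theta$ be the increments after $m$ returns, with $2\pi k$ subtracted from the last. They are analytic in the coordinates and in $F,\epsilon$.

Near a point of $\Gamma_\rho$ with $\partial_N\Theta\ne0$, the equation $\Delta\theta=0$ defines a surface $N=N^\circ(E,\theta,F,\epsilon)$. On this surface,

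$$\Delta E=\epsilon\,[mTB+O(F+\epsilon)],\qquad\Delta N=F^m[\mathcal M+O(F)]+O(\epsilon), \tag{20}$$

$$\mathcal M=\int_0^{mT}(X_1g_{m-1})\circ\Phi_t\,dt ,$$

where $T,B,\mathcal M$ are evaluated on the resonant torus with $H=E$.

The first formula follows from (4). For the second, put $\epsilon=0$ and integrate (12) for $V_{m-1}$. The initial and final points differ only in $N$, and $\partial_NV_{m-1}=1+O(F)$.

In $\mathcal M$, the charges $0<|j|<m$ cancel over $m$ periods, and the part of charge zero has zero mean. So $\mathcal M=\mathrm{Re}(Me^{im\theta})$, with $M$ analytic along $\Gamma_\rho$.

**The amplitude $M$ is not identically zero.** We compute it at the far end of $\Gamma_\rho$, where the return map reduces to a separatrix map in the sense of [14].

Take a point of the arc, rescaled so that $N=1$ and $L=L_0$. By (19), $L_0$ is exponentially small in $1/\delta$. Set $\epsilon=0$, fix $E=\delta/2-L_0$, and put

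$$\mu=\frac{L_0\varphi}\delta,\qquad\Lambda=1+\frac{\delta(N-1)}{2L_0}.$$

Then, exactly, $\dot\Lambda=\varphi\,\mathrm{Re}\,a$ and $L=L_0\Lambda+2\mu\,\mathrm{Im}\,a$.

Call a function of $(\Lambda,\theta,\varphi)$ *negligible* if, at $\varphi=0$ and for $\Lambda$ near $1$, it and all its derivatives are $O(\delta^j)$ for every $j$. On the section $|a|\asymp\sqrt L$, so $N-1$, $L/L_0-\Lambda$ and $\hat\mu$ are negligible there. By tameness, up to the two neighbouring maxima of $|a|$, the orbit differs negligibly from the free orbit with $N=1$ and $L=L_0\Lambda$.

For that free orbit, (13) gives

$$\Theta=2\pi\rho+\tau\log\Lambda+O(\ell\sqrt L),\qquad\tau=\delta/(2\eta).$$

Up to a rotation, its point of maximal $|a|$ lies within $O(L)$ of that of the separatrix $a_s(t)=\eta\,\mathrm{sech}(\eta t)\,e^{-i\delta t/2}$. The two orbits stay $O(\sqrt L)$ apart for a time $c\ell$ on either side. Beyond this time, both amplitudes are bounded by a positive power of $L$, since $|a|\le CA$. With $I=\int_{-\infty}^0a_s\,dt$, which tends to $\pi/2$ as $\delta\to0$, we get

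$$\int_0^{T/2}a\,dt=e^{i(\theta+\Theta/2)}I+O(L^c),\qquad\int_{-T/2}^0a\,dt=e^{i(\theta-\Theta/2)}\bar I+O(L^c).$$

These errors and the error in $\Theta$ are tame and exponentially small. By the Landau–Kolmogorov interpolation inequality, they are negligible.

Near a maximum of $|a|$, a point of $P=0$ is determined by $(E,\Lambda,\arg a)$. We match there the forward orbit from $(\Lambda,\theta)$ with the backward orbit from the next return $(\Lambda',\theta')$. With $\psi=\varphi\,\mathrm{Re}\,I/\sin\pi\rho$, we obtain, up to negligible terms,

$$\Lambda'=\Lambda+2\psi\sin(\pi\rho)\cos\Big(\theta+\pi\rho+\frac\tau2\log\Lambda\Big),\qquad\theta'=\theta+2\pi\rho+\frac\tau2\log(\Lambda\Lambda'). \tag{21}$$

After division by $\tau/2\asymp\delta$, the condition $\Delta\theta=0$ reads

$$\sum_{j=0}^{m-1}\log(\Lambda_j\Lambda_{j+1})=0,$$

again with a negligible error. For the map (21), this equation determines $\Lambda_0$ analytically near $\psi=\tau=0$.

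At $\tau=0$ the orbits of (21) are $\theta_j=\theta+2\pi\rho j$ and $\Lambda_j=\bar\Lambda+\psi\sin\theta_j$, and all of them close. The condition above becomes $\sum_{j=1}^m\log\Lambda_j=0$, so $\bar\Lambda=1+O(\psi)$.

To first order in $\tau$, the argument of the $j$-th cosine is shifted by $\tau(\frac12\log\Lambda_0+\sum_{i=1}^j\log\Lambda_i)$. We use the identity $-2\sin(\pi\rho)\sin(\theta_j+\pi\rho)=\cos\theta_{j+1}-\cos\theta_j$ and sum by parts. This gives

$$\Lambda_m-\Lambda_0=-\tau\psi\sum_{j=1}^m\cos\theta_j\,\log(\bar\Lambda+\psi\sin\theta_j)+O(\tau^2).$$

The sum $\sum_j\cos\theta_j\sin^l\theta_j$ vanishes for $l<m-1$. The term $l=m-1$ shows that the coefficient of $\psi^m$ is

$$\pm\,\tau\,\frac{m\,2^{1-m}}{m-1}\cos\Big(m\theta-\frac{(m-1)\pi}2\Big)+O(\tau^2).$$

By (20), this coefficient is a non-zero multiple of $\mathcal M$. Hence $M\ne0$ far along $\Gamma_\rho$.

**Existence of cycles.** The analytic functions $M$, $\partial_N\Theta$ and $d\sigma/dN$ are not identically zero on $\Gamma_\rho$. They therefore have finitely many zeros on its compact part $\{0\le\sigma\le1\}$. Let $\mathcal E_\rho$ be the finite set of $s$ for which $\sigma=s/(2+s)$ at one of these zeros.

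Let $s\notin\mathcal E_\rho$, and take any zero of $B$ on the arc. There $H$ is a local coordinate on the arc, $B'=dB/dH\ne0$, and $M\ne0$. By (20), the equations $\Delta E/\epsilon=0$ and $\Delta N/F^m=0$ are analytic in $E,\theta$ and the two parameters $F$, $\epsilon/F^m$. When both parameters vanish, they reduce to $B=\mathcal M=0$, whose solutions are non-degenerate. The implicit function theorem gives a periodic orbit of (2) whenever $F$ and $\epsilon/F^m$ are small.

**Stability of cycles.** Choose a zero of $\mathcal M$ with $\partial_N\Theta\,\partial_\theta\mathcal M<0$. Use the coordinates $(E,N-N^\circ,\theta)$, and let $F$ and $\epsilon/F^m$ tend to zero. The Jacobian of the $m$-th return map, minus the identity, is

$$\begin{pmatrix}\epsilon(mTB'+o(1))&O(\epsilon)&o(\epsilon)\\O(F^m)&o(1)&F^m(\partial_\theta\mathcal M+o(1))\\0&m\,\partial_N\Theta+o(1)&0\end{pmatrix}.$$

Its characteristic polynomial, evaluated at $\epsilon\zeta$ and divided by $\epsilon F^m$, tends to $-m\,\partial_N\Theta\,\partial_\theta\mathcal M\,(\zeta-mTB')$. So it has a real eigenvalue $\xi_1=\epsilon(mTB'+o(1))$. The product of the other two is positive, with $\xi_2\xi_3\asymp F^m$.

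The divergence of (2) is $-2\epsilon(1+s)$. Liouville's formula therefore gives

$$(1+\xi_2)(1+\xi_3)=1-\epsilon mT\,[2(1+s)+B'+o(1)].$$

Hence $\xi_2+\xi_3=O(F^m)$, so $\xi_2$ and $\xi_3$ are complex conjugate. The cycle is asymptotically stable if

$$-2(1+s)<B'<0. \tag{22}$$

For $s=1$, a zero of $B$ has $H=\langle y\rangle/6>0$, so $\partial_N\Theta>0$ there. Moreover $mTB=-2S$, where $S$ is the action of the closed free orbit, and $dS=mT\,dH$ along the arc. Thus $B'=-2$ at the zero, and (22) persists for $s$ near $1$. Taking $\rho=1/5$, we have proved:

**Theorem 2.** *For every $s$ outside the finite set $\mathcal E_{1/5}$ there are $C,F_0>0$ such that (2) has a non-constant periodic solution whenever $0<C\epsilon^{1/5}\le F\le F_0$. Together with Theorem 1, this gives the law (1). If moreover $s$ is close to $1$, the periodic solution can be chosen asymptotically stable.*

Stable cycles for other $s$ come from higher resonances. Near $(N,H)=(0,0)$, the mean $\langle y\rangle$ is a ratio of contour integrals around $y_1,y_2$, so it is analytic. It equals $(y_1+y_2)/2+O((y_2-y_1)^2)$. The coefficients of $p$ then give $\langle y\rangle=2H+O(N^2+H^2)$, and hence

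$$B=-2sH+O(N^2+H^2).$$

Recall that $\partial_N\Theta(0,0)>0$. For a small fixed $c$, the part of $\Gamma_{1/m}$ between its finite end and the line $H=cN$ therefore shrinks to the origin as $m\to\infty$, and $dN/dH$ stays bounded on it. We have $B>0$ at the finite end and $B<0$ on that line. So $B$ has a zero in between, with $B'=-2s+o(1)$, and (22) holds for all large $m$.

Different $m$ give different tori, and hence different cycles. Excluding $s\in\bigcup_m\mathcal E_{1/m}$, we obtain:

**Theorem 3.** *For every $s$ outside a countable set and every integer $K\ge1$, there are $F_0,c,m>0$ with the following property. If $0<F\le F_0$ and $0<\epsilon\le cF^m$, then (2) has at least $K$ asymptotically stable limit cycles, together with its stable stationary solution.*

For a cylinder of radius $R$ and wave velocity $c_w$, one has $|\Delta_2|\simeq\pi c_w/4R$ [1]. The linear threshold is of order $c_w^2/(\lambda R^2)$, whereas

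$$f_g\asymp\lambda^{-1}\gamma_1^{1/5}(c_w/R)^{9/5}.$$

The global threshold thus tends to zero with the damping, while the linear one does not.

We have not evaluated the constants in (1) or the basins of the cycles. We also do not know whether the exceptional sets are empty, so Theorems 2 and 3 do not certify one prescribed ratio such as exactly $s=4$. Theorem 1 has no exceptions. The effect of further harmonics on the exponent remains open.
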